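\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\Z{\mathbb Z}
\def\E{\mathbb E}
\newcommand{\sumstar}{\sideset{}{^*}\sum}

\begin{document}

\title{\textbf{Failure of the Maximal Large Sieve for Multiplicative Characters}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The large sieve inequality for Dirichlet characters is shown to fail, by a power of $\log N$, when each character sum is replaced by its largest partial sum. This answers a question of Montgomery in the negative.
\end{abstract}

\section{Introduction}

The multiplicative large sieve is the inequality
\begin{equation}\label{LS}
\sum_{q\le Q}\ \sumstar_{\chi \bmod q}\left|\sum_{n=1}^{N}a_n\chi(M+n)\right|^2\ll (N+Q^2)\sum_{n=1}^N|a_n|^2,
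\end{equation}
where the $a_n$ are arbitrary complex numbers and the star restricts the sum to primitive characters. Its additive counterpart has the exponentials $e(an/q)$ in place of the characters (here $e(x):=e^{2\pi i x}$). Montgomery \cite{M} deduced from the Carleson-Hunt theorem that the additive inequality remains true when every exponential sum is replaced by its largest partial sum.

The usual passage from additive to multiplicative characters breaks down once the length of the sum depends on $\chi$. Following A. Lewko and M. Lewko \cite{LL}, let $\Delta'(N)$ be the least constant such that
\begin{equation}\label{MLS}
\sum_{q\le Q}\ \sumstar_{\chi \bmod q}\ \max_{\ell\le N}\left|\sum_{n=1}^{\ell}a_n\chi(M+n)\right|^2\le \Delta'(N)\,(N+Q^2)\sum_{n=1}^N|a_n|^2
\end{equation}
for all $Q\ge1$, all integers $M\ge0$ and all coefficients. Let $\Delta_0'(N)\le\Delta'(N)$ be the least constant when $M=0$. Uchiyama \cite{U} proved in 1972 that $\Delta'(N)\ll\log^2N$, and Montgomery \cite{M} asked whether the logarithms can be removed. The question is raised again in \cite{LL2} and \cite{LL}. In its favor, Hedenmalm and Saksman \cite{HS} showed that the Carleson-Hunt inequality holds for the sums $\sum_{n\le \ell}a_nf(n)$, where $f$ is a Steinhaus random multiplicative function, the standard model for $\chi$. To our knowledge no unbounded lower bound for $\Delta'(N)$ has been given.

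The answer is negative, even for $M=0$. We prove:

\begin{theorem}\label{thm1}
For all large $N$,
\[
\Delta_0'(N)\gg\frac{(\log N)^{1/2}}{(\log\log N)^{3/2}}.
\]
\end{theorem}

When the position of the interval is free, as in (\ref{MLS}), at least half of Uchiyama's exponent is needed.

\begin{theorem}\label{thm2}
For all large $N$,
\[
\Delta'(N)\gg\frac{\log N}{(\log\log N)^{3}}.
\]
\end{theorem}

Both results are unconditional, and the examples have $Q=\lfloor\sqrt N\rfloor$. We do not determine the true order of either constant.

Here is an outline of the argument. The Carleson-Hunt inequality is known to fail for the characters of a single modulus \cite{LL}, but the example depends on the modulus, whereas in (\ref{MLS}) one sequence must serve many moduli. We use the moduli $q=Q-j$ with $j$ small. Given a small integer $s$ and a real number $\omega$, there is a sequence built from Kloosterman sums modulo $s$ whose sum against $\chi \bmod q$ is close to $\chi(s)e(j\omega)$, up to a factor independent of $s$ and $\omega$. This sequence nearly attains equality in (\ref{LS}), and it is supported near $n=\{s\omega\}Q^2$, where the braces denote the fractional part. Taking $\omega=1/r$, we can therefore make the values $\chi(s)$ enter the partial sums in the order of the residues of $s$ modulo $r$. Here $r$ is an auxiliary modulus, the same for every $q$. A resonator then concentrates the mass on those $\chi$ which imitate a character modulo $r$. Thus (\ref{MLS}) controls the maximal operator modulo $r$, and it remains to choose $r$ well.

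\section{Connection with the maximal operator for a single modulus}

As in \cite{LL}, let $\Delta(r)$ be the least constant such that
\[
\frac1{\phi(r)}\sum_{\psi\bmod r}\max_{\ell<r}\left|\sum_{n=1}^{\ell}a_n\psi(n)\right|^2\le\Delta(r)^2\sum_{\substack{1\le n<r\\(n,r)=1}}|a_n|^2 .
\]

\begin{theorem}\label{thm3}
There is an absolute constant $C$ such that $\Delta(r)^2\ll\Delta_0'(N)$ whenever
\begin{equation}\label{range}
r\ge C\qquad\text{and}\qquad \log N\ge C\log r\,(\log\log r)^2 .
\end{equation}
\end{theorem}

The main theorem of \cite{LL} gives $\Delta(p)\gg(\log\log p)^{1/4}$ for infinitely many primes $p$, so Theorem \ref{thm3} already settles Montgomery's question. To obtain Theorem \ref{thm2} as well, we prove a more general statement. For functions $b:\Z_r^*\times\{0,\dots,r-1\}\to\mathbb C$ and $z:\Z_r\to\Z_r$, put
\begin{equation}\label{Edef}
\mathcal E(b,z):=\frac1{r\phi(r)}\sum_{j\in\Z_r}\ \sum_{\psi\bmod r}\ \max_{0\le\ell\le r}\left|\sum_{t<\ell}\sum_{m\in\Z_r^*}b(m,t)\psi(m)\,e\left(\frac{m(jt+z(j))}{r}\right)\right|^2 .
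\end{equation}

\begin{proposition}\label{transfer}
If (\ref{range}) holds with $C$ sufficiently large, then
\[
\mathcal E(b,z)\ll\Delta'(N)\sum_{m,t}|b(m,t)|^2
\qquad\text{and}\qquad
\mathcal E(b,0)\ll\Delta_0'(N)\sum_{m,t}|b(m,t)|^2 .
\]
\end{proposition}

To deduce Theorem \ref{thm3}, let $b(m,t)=a_t$ if $mt\equiv1 \pmod r$, and $b(m,t)=0$ otherwise. With $z=0$, the double sum inside the absolute value in (\ref{Edef}) is $e(j/r)\sum_{t<\ell}a_t\overline{\psi}(t)$, and the theorem follows.

\section{Auxiliary Results}

All implied constants are absolute. We use three classical results, which can be found in \cite{IK}.

\begin{proposition}\label{Gauss}(Gauss) If $\chi$ is primitive modulo $q$, then for every integer $n$
\[
\tau(\overline\chi)\chi(n)=\sum_{a\in\Z_q^*}\overline\chi(a)e(an/q),
\]
where the Gauss sum $\tau(\overline\chi)$ has absolute value $\sqrt q$.
\end{proposition}

\begin{proposition}\label{Linnik}(Linnik) Every reduced residue class modulo $n\ge2$ contains a prime of size at most $n^{O(1)}$.
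\end{proposition}

\begin{proposition}\label{SW}(Siegel-Walfisz) If $X$ is large and $B\le\log X$, then $(X,2X]$ contains $\gg X/(B\log X)$ primes $p\equiv1\pmod B$.
\end{proposition}

We first find a small set of primes whose values tell the characters modulo $r$ apart. For $|\zeta|=1$ define
\[
\rho(\zeta):=\frac12\int_0^1|1+e(x)|\,|1+\zeta e(x)|\,dx .
\]
This function is continuous and $\rho(1)=1$. By Cauchy-Schwarz, $\rho(\zeta)<1$ for $\zeta\ne1$.

\begin{proposition}\label{primes}
For every large $r$ there is a squarefree $L$, coprime to $r$, such that
\[
\log r\le\log L\ll\log r\,(\log\log r)^2,\qquad \sum_{p|L}\frac1p\le\frac1{20},\qquad
\sum_{\substack{\psi\bmod r\\ \psi\ne\psi_0}}\ \prod_{p|L}\rho(\psi(p))\le\frac13 .
\]
\end{proposition}

\begin{proof}
Let $\lambda=\log r$ and $y_i=\lambda^{3\cdot2^i}$ for $0\le i\le I$, where $I$ is the first index with $y_I\ge r$. Then $y_I\le r^2$ and $I\ll\log\lambda$. Put $u_i=\lceil\lambda/\log y_i\rceil$, so that $\lambda\le u_i\log y_i\le3\lambda$. Let $\Pi_i$ be the set of primes in $(y_i,2y_i]$ not dividing $r$. These sets are disjoint, and $|\Pi_i|\gg y_i/\log y_i$ because $r$ has $O(\lambda)$ prime factors.

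Say that $\psi$ is \emph{biased at $i$} if $|\sum_{p\in\Pi_i}\psi(p)|>|\Pi_i|/2$. We count such characters by the usual moment argument. Orthogonality and Cauchy-Schwarz give
\[
\sum_{\psi\bmod r}\Big|\sum_{n\le X}\beta_n\psi(n)\Big|^2\le(X+r)\sum_{n\le X}|\beta_n|^2 .
\]
Apply this to the $u_i$-th power of $\sum_{p\in\Pi_i}\psi(p)$, for which $X=(2y_i)^{u_i}\ge r$ and $\sum|\beta_n|^2\le u_i!\,|\Pi_i|^{u_i}$. Since $u_iy_i/|\Pi_i|\ll\lambda$, the number of characters biased at $i$ is at most
\[
2\left(8u_iy_i/|\Pi_i|\right)^{u_i}\le\lambda^{2u_i}.
\]
Let $\mathcal X_i$ consist of the non-principal characters for which $i$ is the first index at which they are not biased, and let $\mathcal X_{I+1}$ consist of the remaining non-principal characters. As $r\le\lambda^{3u_0}$, $u_{i-1}\le2u_i$ and $u_I=1$, we have
\[
|\mathcal X_i|\le\lambda^{4u_i}\quad(0\le i\le I),\qquad |\mathcal X_{I+1}|\le\lambda^2 .
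\]

Let $i\le I$ and $\psi\in\mathcal X_i$. At least one seventh of the primes in $\Pi_i$ satisfy $\operatorname{Re}\psi(p)\le3/4$. Hence the mean of $\rho(\psi(p))$ over any subset containing nine tenths of $\Pi_i$ is at most an absolute constant $\gamma<1$. We may therefore select distinct primes from $\Pi_i$ one at a time so that each selection multiplies
\begin{equation}\label{potential}
\sum_{\psi\in\mathcal X_i}\ \prod_{p\text{ selected}}\rho(\psi(p))
\end{equation}
by at most $\gamma$. After $O(u_i\log\lambda)$ selections, (\ref{potential}) is at most $1/\lambda$. The number of selections is $O(\lambda)$, which is less than $|\Pi_i|/10$, and the logarithms of the selected primes sum to $O(\lambda\log\lambda)$.

A non-principal character has mean zero on $\Z_r^*$. The same argument thus provides $O(\log\lambda)$ reduced residue classes (at least one, with repetition allowed) which bring the sum (\ref{potential}) for $\mathcal X_{I+1}$ below $1/\lambda$. Each class contains at least $r^3$ primes of size $r^{O(1)}$, by Proposition \ref{Linnik} for the modulus $rr'$ with $r'$ a prime in $(r^3,2r^3]$. So we may represent these classes by distinct primes in $(2r^2,r^{O(1)}]$.

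Let $L$ be the product of all the primes selected. Then $\lambda\le\log L\ll\lambda(\log\lambda)^2$. There are $O(\lambda\log\lambda)$ primes, each exceeding $\lambda^3$, which gives the second assertion. Since $\rho\le1$, the sum in the third is at most $(I+2)/\lambda$.
\end{proof}

For $s|L$, let $m(s)\in\{1,\dots,r-1\}$ be the inverse of $s$ modulo $r$. Let $f$ be a random multiplicative function on the divisors of $L$, with the $f(p)$ independent and uniform on the unit circle. Write $\nu$ for the number of prime factors of $L$, and $\sigma=(\phi(r)/2^{\nu})^{1/2}$. The next proof uses a product of the kind familiar from the resonance method of Soundararajan \cite{S} and Aistleitner \cite{A}.

\begin{corollary}\label{resonator}
For any function $c$ on $\Z_r^*$, and any finite family $\{c_\ell\}$ of such functions,
\begin{equation}\label{res1}
\sigma^2\sum_{s|L}|c(m(s))|^2\le2\sum_{m\in\Z_r^*}|c(m)|^2,
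\end{equation}
\begin{equation}\label{res2}
\E\max_\ell\Big|\sigma\sum_{s|L}c_\ell(m(s))f(s)\Big|^2\ge\frac1{2\phi(r)}\sum_{\psi\bmod r}\max_\ell\Big|\sum_{m\in\Z_r^*}c_\ell(m)\psi(m)\Big|^2 .
\end{equation}
\end{corollary}

\begin{proof}
Set $\widehat c(\psi)=\phi(r)^{-1/2}\sum_mc(m)\psi(m)$ and $R_\psi=2^{-\nu/2}\prod_{p|L}(1+f(p)\psi(p))$. Fourier inversion gives
\begin{equation}\label{inversion}
\sigma\sum_{s|L}c(m(s))f(s)=\sum_\psi\widehat c(\psi)R_\psi .
\end{equation}
We have $\E|R_\psi R_{\psi'}|=\prod_{p|L}\rho(\overline\psi\psi'(p))$. In particular $\E|R_\psi|^2=1$, and Proposition \ref{primes} shows that
\begin{equation}\label{Schur}
\E\sum_{\psi\ne\psi'}\beta_\psi\beta_{\psi'}|R_\psi R_{\psi'}|\le\frac13\sum_\psi\beta_\psi^2
\end{equation}
for all constants $\beta_\psi\ge0$. Taking the mean square in (\ref{inversion}) and using Parseval's identity proves (\ref{res1}).

Now let $\beta_\psi=\max_\ell|\widehat{c_\ell}(\psi)|$ and $x_\psi=\beta_\psi|R_\psi|$. For a given $f$, let $x$ be the largest of the $x_\psi$ and $y$ the sum of the others. Then $\max_\ell|\sum_\psi\widehat{c_\ell}(\psi)R_\psi|\ge x-y$ and $\sum x_\psi^2\le x^2+xy$. Hence
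\[
\max_\ell\Big|\sum_\psi\widehat{c_\ell}(\psi)R_\psi\Big|^2\ge x^2-2xy\ge\sum_\psi x_\psi^2-3xy\ge\sum_\psi x_\psi^2-\frac32\sum_{\psi\ne\psi'}x_\psi x_{\psi'} .
\]
By (\ref{Schur}), the expectation of the right side is at least $\frac12\sum\beta_\psi^2$. This is (\ref{res2}).
\end{proof}

Next we need a supply of moduli. Let $\phi^*(q)$ denote the number of primitive characters modulo $q$.

\begin{proposition}\label{moduli}
Let $Q$ be a large integer and $H=\lfloor Q^{1/20}\rfloor$. Suppose that $L\le H$ and $\sum_{p|L}1/p\le1/20$. Let $\mathcal Q$ be the set of $q\in(Q-H,Q]$ which are coprime to $2L$ and have a prime factor exceeding $H$. Then
\[
\sum_{q\in\mathcal Q}\frac{\phi^*(q)}q\gg H .
\]
\end{proposition}

\begin{proof}
We have $1\ge\phi^*(q)/q\ge\prod_{p|q}(1-2/p)\ge1-2\sum_{p|q}1/p$. Each $q\le Q$ has at most $20$ prime factors above $H$, and $\sum_{p\ge3}p^{-2}<1/4$. So the sum of $\phi^*(q)/q$ over all odd $q\in(Q-H,Q]$ is at least
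\[
\frac H2-2\sum_{3\le p\le H}\frac1p\left(\frac H{2p}+1\right)-O(1)\ge\frac H4-O(\log H).
\]
At most $H/20+O(\log H)$ of these $q$ share a factor with $L$. To count those with no prime factor above $H$ we use Chebyshev's argument. The exponent of $p$ in $\prod_{Q-H<q\le Q}q$ is at most $H/(p-1)+\log Q/\log p$, so the logarithms of such $q$ sum to at most
\[
H\sum_{p\le H}\frac{\log p}{p-1}+\pi(H)\log Q=H\log H+O(H).
\]
There are therefore at most $(1/20+o(1))H$ of them. As $1/4>1/10$, the result follows.
\end{proof}

The last result allows us to prescribe the positions of the elements of a coset of a small subgroup. We write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{proposition}\label{lattice}
Let $B$ and $p>B^B$ be primes, and suppose that $g$ has order $B$ modulo $p$. For any real numbers $(\theta_u)_{u\in\Z_B}$ with sum zero, there is an integer $z$ such that
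\[
\left\|\frac{zg^u}p-\theta_u\right\|\le Bp^{-1/B}\qquad\text{for all }u\in\Z_B .
\]
\end{proposition}

\begin{proof}
The vectors in $\mathbb R^B$ congruent modulo $\Z^B$ to $(zg^u/p)_u$ for some $z$ form a lattice of covolume $1/p$, invariant under cyclic shifts. By Minkowski's theorem it contains a vector $x\ne0$ with $\max|x_u|\le p^{-1/B}$. Since $\sum_ug^u\equiv0\pmod p$, the sum $\sum x_u$ is an integer. It is smaller than $1$ in absolute value, so it vanishes. The $x_u$ are thus rational and not all equal. By the irreducibility of the cyclotomic polynomial, $\sum_ux_ue(uv/B)\ne0$ for $v\not\equiv0\pmod B$. It follows that the cyclic shifts of $x$ span the space of vectors with sum zero. Express $(\theta_u)$ in terms of these shifts and round the coefficients to integers.
\end{proof}

\section{Proof of Proposition \ref{transfer}}

Take $L$ from Proposition \ref{primes}, and set
\[
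Q=\lfloor\sqrt N\rfloor,\qquad H=\lfloor Q^{1/20}\rfloor,\qquad Y=\left\lfloor\frac{Q^2}{10H}\right\rfloor,\qquad n_t=\left\lfloor\frac{tQ^2}r\right\rfloor\quad(0\le t\le r).
\]
By (\ref{range}) we have $H\ge L^2\ge r^2$. Let $\mathcal Q$ be as in Proposition \ref{moduli}. We always write $q\in\mathcal Q$ as $q=Q-j$, with $0\le j<H$. A bar over an integer in a numerator denotes its inverse modulo the denominator.

\medskip\noindent\emph{The basic sequences.}
For $s|L$ and $0\le t<r$, define the integer $\mu=t(s\,m(s)-1)/r$. It satisfies
\begin{equation}\label{alias}
\frac1s\left(\mu+\frac tr\right)=\frac{m(s)t}r .
\end{equation}
For $n_t<n\le n_t+sY$ let
\[
A_{s,t}(n):=\frac1{sY}\sum_{h\in\Z_s^*}e\left(\frac{\mu(Q-h)}s\right)e\left(\frac{n\overline h}s-\frac n{sQ}\right),
\]
and let $A_{s,t}(n)=0$ otherwise. (When $s=1$ the sum has one term.) Since $sY\le Q^2/(10r)$, this sequence is supported in $(n_t,n_{t+1}]$, and hence in $[1,N]$.

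We claim that for all complex numbers $\alpha_{s,t}$,
\begin{equation}\label{norm}
\sum_n\Big|\sum_{s,t}\alpha_{s,t}A_{s,t}(n)\Big|^2\le\frac2Y\sum_{s,t}|\alpha_{s,t}|^2 .
\end{equation}
Different values of $t$ give disjoint supports, so fix $t$. As $s$ and $h$ vary, $\overline h/s$ runs once through the $L$ multiples of $1/L$ modulo $1$. The frequencies $\overline h/s-1/(sQ)$ are therefore $1/(2L)$-separated, and any two of the corresponding truncated exponentials have inner product at most $L$ in absolute value. So the contribution of $t$ to the left side of (\ref{norm}) is at most
\[
\sum_{s|L}\phi(s)\frac{|\alpha_{s,t}|^2}{(sY)^2}\,(sY+L^2).
\]
Since $L^2\le Y$, the claim follows.

\medskip\noindent\emph{Their character sums.}
Let $\chi$ be primitive modulo $q\in\mathcal Q$, and let $M$ be any integer. By Proposition \ref{Gauss}, $\tau(\overline\chi)\sum_nA_{s,t}(n)\chi(M+n)$ equals
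\begin{equation}\label{expand}
\sum_{a\in\Z_q^*}\sum_{h\in\Z_s^*}\overline\chi(a)\,e\left(\frac{aM}q+\frac{\mu(Q-h)}s\right)\frac1{sY}\sum_{n=n_t+1}^{n_t+sY}e\left(n\left(\frac aq+\frac{\overline h}s-\frac1{sQ}\right)\right).
\end{equation}
Because $(s,q)=1$, distinct pairs $(a,h)$ give distinct residues $v=as+\overline hq$ modulo $sq$. The frequency in the inner sum is
\[
\frac{v-1}{sq}+\frac{\theta}{s},\qquad\text{where }\theta=\frac1q-\frac1Q=\frac j{qQ}\le\frac1{2q}.
\]
Summing the geometric series, we find that the terms with $v\not\equiv1$ contribute
\[
\ll\frac{sq\log(sq)}{sY}\ll\frac{H\log Q}Q\ll\frac1H .
\]
There is exactly one term with $v\equiv1$, given by $as\equiv1\pmod q$ and $h\equiv q\pmod s$. It equals
\[
\chi(s)\,e\left(\frac{\overline sM}q\right)e\left(\frac{\mu j+n_t\theta}s\right)\big(\kappa_q+O(\theta)\big),\qquad\text{where }\kappa_q:=\int_0^1e(xY\theta)\,dx .
\]
The number $\kappa_q$ depends on neither $s$ nor $t$, and $1/2\le|\kappa_q|\le1$ since $0\le Y\theta\le1/6$. Also $n_t\theta=jt/r+O(H^2/Q)$. Using (\ref{alias}), we conclude that
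\begin{equation}\label{key}
\tau(\overline\chi)\sum_nA_{s,t}(n)\chi(M+n)=\kappa_q\,\chi(s)\,e\left(\frac{\overline sM}q\right)e\left(\frac{m(s)jt}r\right)+O\left(\frac1H\right).
\end{equation}

\medskip\noindent\emph{The choice of $M$.}
Fix $j_0\in\Z_r$. We claim that there is an $M\ge0$ such that
\begin{equation}\label{shift}
e\left(\frac{\overline sM}q\right)=e\left(\frac{m(s)z(j+j_0)}r\right)+O\left(\frac LH\right)\qquad\text{for all }q\in\mathcal Q,\ s|L .
\end{equation}
If $z=0$ we take $M=0$. In general, factor each $q\in\mathcal Q$ as $q'q''$, where $q'$ is composed of primes at most $H$ and $q''$ of primes exceeding $H$. Then $q''>H$, so there is an integer $k_q$ with
\[
\left\|\frac{k_q}{q''}-\frac{\overline L\,z(j+j_0)}r\right\|\le\frac1H .
\]
The moduli differ by less than $H$, so the numbers $q''$ are pairwise coprime. They are also coprime to every $q'$. By the Chinese remainder theorem there is an $M'\ge0$ which is divisible by every $q'$ and satisfies $M'\equiv q'k_q\pmod{q''}$ for every $q$. Thus $M'/q\equiv k_q/q''\pmod 1$. Put $M=LM'$. Then $\overline sM/q\equiv(L/s)M'/q\pmod1$, while $(L/s)\overline L/r\equiv m(s)/r\pmod 1$. This proves (\ref{shift}).

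\medskip\noindent\emph{Averaging.}
We may assume that $\sum|b(m,t)|^2=1$. Given $j_0$ and $f$, choose $M$ as above and let
\[
a_n=\sum_{s,t}\alpha_{s,t}A_{s,t}(n),\qquad \alpha_{s,t}=\sigma f(s)\,b(m(s),t)\,e\left(\frac{m(s)j_0t}r\right).
\]
By (\ref{res1}) we have $\sum|\alpha_{s,t}|^2\le2$, so (\ref{norm}) gives
\begin{equation}\label{rhs}
(N+Q^2)\sum_n|a_n|^2\ll H .
\end{equation}
There are at most $L^2$ pairs $(s,t)$, so $\sum|\alpha_{s,t}|\ll L$. Define
\[
S_\ell(j,f):=\sigma\sum_{s|L}f(s)\sum_{t<\ell}b(m(s),t)\,e\left(\frac{m(s)(jt+z(j))}r\right).
\]
The partial sum up to $n_\ell$ contains exactly the sequences $A_{s,t}$ with $t<\ell$. Hence (\ref{key}) and (\ref{shift}) give
\[
\tau(\overline\chi)\sum_{n\le n_\ell}a_n\chi(M+n)=\kappa_qS_\ell(j+j_0,f\chi)+O(L^2/H)\qquad(0\le\ell\le r).
\]
The error is $O(1)$, and so
\[
\frac1q\max_{\ell\le r}|S_\ell(j+j_0,f\chi)|^2\ll\max_{\ell\le N}\Big|\sum_{n\le\ell}a_n\chi(M+n)\Big|^2+\frac1q .
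\]
Summing over $q$ and $\chi$, and using (\ref{MLS}) and (\ref{rhs}), we obtain
\begin{equation}\label{summed}
\sum_{q\in\mathcal Q}\frac1q\ \sumstar_{\chi\bmod q}\ \max_{\ell\le r}|S_\ell(j+j_0,f\chi)|^2\ll(\Delta'(N)+1)H .
\end{equation}

This holds for every $j_0$ and $f$. Average it over $f$ and over an independent uniform $j_0\in\Z_r$. For fixed $q$ and $\chi$, the pair $(j+j_0,f\chi)$ has the same distribution as $(j_0,f)$, since $(q,L)=1$. The average of the left side of (\ref{summed}) is therefore
\[
\Big(\sum_{q\in\mathcal Q}\frac{\phi^*(q)}q\Big)\ \E\max_{\ell\le r}|S_\ell(j_0,f)|^2\gg H\,\mathcal E(b,z),
\]
by Proposition \ref{moduli} and by (\ref{res2}), applied for each $j_0$. Thus $\mathcal E(b,z)\ll\Delta'(N)+1$. When $z=0$ we used only $M=0$, so $\Delta'$ may be replaced by $\Delta_0'$. Finally $\Delta_0'(N)\gg1$, as one sees by taking $Q=N$ and a single non-zero coefficient $a_1$. This proves the proposition.

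\section{Proof of Theorem \ref{thm1}}

We will show that for every large prime $B$ there is a modulus $r$ with
\begin{equation}\label{goal}
\log r\asymp B^4\log B\qquad\text{and}\qquad\Delta(r)\gg B .
\end{equation}
Given $N$, we then take $B$ comparable to a small constant times $(\log N)^{1/4}(\log\log N)^{-3/4}$. Condition (\ref{range}) holds, and Theorem \ref{thm3} gives $\Delta_0'(N)\gg B^2$, as required.

As in \cite{LL}, we place a badly ordered system of additive characters inside $\Z_r^*$. The frequencies will be ordered by slope. Karagulyan \cite{K} used such an ordering for the trigonometric system, building on an example of Demeter \cite{D}, and M. Lewko \cite{Le} has a related lexicographic construction for the Walsh system.

Let $X=B^{2B^2}$. By Proposition \ref{SW} there are distinct primes $p_{h,d}\equiv1\pmod B$ in $(X,2X]$, indexed by $1\le h\le B$ and $0\le d<B$. Their product $r$ has the size stated in (\ref{goal}). Let $g_{h,d}$ have order $B$ modulo $p_{h,d}$. Proposition \ref{lattice} provides integers $z_{h,d}$ such that
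\begin{equation}\label{delta}
\left\|\frac{z_{h,d}\,g_{h,d}^{\,u}}{p_{h,d}}-\frac{d+1}{4B^h}\left(\mathbf 1_{u=0}-\frac1B\right)\right\|\le B^{1-2B}\qquad(u\in\Z_B).
\end{equation}
The case $u=0$ shows that $p_{h,d}\nmid z_{h,d}$. Hence $z=\sum_{h,d}z_{h,d}\,r/p_{h,d}$ is coprime to $r$.

For $\xi=(u_h,v_h)_{h\le B}\in(\Z_B^2)^B$, define $g(\xi)\in\Z_r^*$ by
\[
g(\xi)\equiv g_{h,d}^{\,v_h-du_h}\pmod{p_{h,d}}\qquad\text{for all }h,d .
\]
This is an injective homomorphism. Let $\Xi$ be the set of $\xi$ with every $u_h\ne0$. Each $\xi\in\Xi$ has a word of slopes $\mathbf d=(d_1,\dots,d_B)$, where $0\le d_h<B$ and $v_h=d_hu_h$. Adding the relations (\ref{delta}) gives
\[
\left\|\frac{zg(\xi)}r-\beta-\frac14\sum_{h=1}^B\frac{d_h}{B^h}\right\|\le B^{3-2B}\qquad(\xi\in\Xi),
\]
where $\beta$ does not depend on $\xi$. The numbers $\frac14\sum d_hB^{-h}$ lie in $[0,1/4)$, increase with the lexicographic order of the words, and are $B^{-B}/4$ apart. So for each word $\mathbf w$, the $\xi\in\Xi$ with $\mathbf d<\mathbf w$ are exactly those for which $zg(\xi)/r$ lies in a certain arc of $\mathbb R/\Z$.

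For $\xi\in\Xi$, assign the coefficient $\prod_h B^{-1}e(d_h/B)$ to the residue $zg(\xi)$, and assign zero to all other residues. Then $\sum|a_n|^2\le1$. If $\psi$ is a uniformly random character modulo $r$, then
\[
\psi(g(\xi))=e\Big(\sum_h(u_hx_h+v_hy_h)/B\Big),
\]
where the $x_h,y_h$ are independent and uniform in $\Z_B$. Summing over the $u_h\ne0$, we see that the terms $a_n\psi(n)$ belonging to a word $\mathbf d$ add up to
\[
\psi(z)\prod_hW_h(d_h),\qquad\text{where }W_h(d)=e\left(\frac dB\right)\left(\mathbf 1_{x_h+dy_h=0}-\frac1B\right).
\]
A sum over an arc is a signed sum of at most three partial sums. Therefore, for every word $\mathbf w$,
\begin{equation}\label{arc}
3\max_{\ell<r}\Big|\sum_{n\le\ell}a_n\psi(n)\Big|\ge\Big|\sum_{\mathbf d<\mathbf w}\prod_hW_h(d_h)\Big| .
\end{equation}

Condition on the event that every $y_h\ne0$, which has probability $(1-1/B)^B\ge1/4$. Let $w_h\in\{0,\dots,B-1\}$ solve $x_h+w_hy_h=0$. Each $w_h$ is uniformly distributed, and
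\[
\sum_{d=0}^{B-1}W_h(d)=e\left(\frac{w_h}B\right),\qquad
W_h(w_h)=\left(1-\frac1B\right)e\left(\frac{w_h}B\right),\qquad
\sum_{d<w_h}W_h(d)=\frac{1-e(w_h/B)}{B(e(1/B)-1)} .
\]
Group the words $\mathbf d<\mathbf w$ by the first position at which they differ from $\mathbf w$. The right side of (\ref{arc}) becomes
\[
\frac1{B|e(1/B)-1|}\left|\sum_{h=1}^B\left(1-\frac1B\right)^{h-1}\left(1-e\left(-\frac{w_h}B\right)\right)\right|\ge\frac1{8\pi}\sum_{h=1}^B\left(1-\cos\frac{2\pi w_h}B\right).
\]
The last expression has conditional mean $B/(8\pi)$. Hence $\Delta(r)\gg B$, which establishes (\ref{goal}) and the theorem.

\section{Proof of Theorem \ref{thm2}}

We now make use of the function $z$ in Proposition \ref{transfer}. For every large $k$ we will find $r$, $b$ and $z$ with
\begin{equation}\label{goal2}
\log r\asymp k\log k,\qquad\sum|b(m,t)|^2=1,\qquad\mathcal E(b,z)\gg k .
\end{equation}
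The theorem follows on taking $k$ to be a small constant times $\log N/(\log\log N)^3$.

Choose distinct primes $p_0,\dots,p_{k-1}$ in $(k^2,2k^2]$, and let $r=2^kp_0\cdots p_{k-1}$. For $\epsilon\in\{\pm1\}^k$, let $m_\epsilon\in\Z_r^*$ be congruent to $1$ modulo $2^k$ and to $\epsilon_h$ modulo $p_h$ for each $h$. For $d\in\{0,1\}^k$, let $t_d=2^{-k}r\sum_h2^hd_h$. Set
\[
b(m_\epsilon,t_d)=2^{-k}\prod_h\epsilon_h^{d_h},
\]
and $b=0$ elsewhere, so that $\sum|b|^2=1$.

Let $\delta=\eta/\sqrt k$, where $\eta>0$ is a small absolute constant and $k\ge\eta^{-2}$. For $j\in\Z_r$ write $\theta_h=2\pi2^{h-k}j$, and choose integers $z_h=z_h(j)$ with
\[
\delta_h:=\frac{2\pi z_h}{p_h}=\delta\sin\theta_h+O(k^{-2})=\delta\sin\theta_h+O(\delta^2).
\]
Put $z(j)=\sum_hz_hr/p_h$.

If $\psi$ is a uniformly random character modulo $r$, then $\psi(m_\epsilon)=\prod_h\epsilon_h^{x_h}$ with $x$ uniform in $\{0,1\}^k$. The sum over $m$ in (\ref{Edef}), at $t=t_d$, factors as $\prod_hW_h(d_h)$, where
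\[
W_h(u)=\frac{e^{iu\theta_h}}2\sum_{\epsilon=\pm1}\epsilon^{u+x_h}e^{i\epsilon\delta_h}
=\begin{cases}e^{iu\theta_h}\cos\delta_h&\text{if }u=x_h,\\ i\,e^{iu\theta_h}\sin\delta_h&\text{if }u\ne x_h.\end{cases}
\]
We take $\ell=t_x$. The inequality $t_d<t_x$ means that $d_h=0$ and $x_h=1$ at the largest index $h$ where $d$ and $x$ differ. Multiply the partial sum by the unimodular factor $\prod_he^{-ix_h\theta_h}$ and average over $x$. The result is
\[
T(j)=\frac i2\sum_{h=0}^{k-1}e^{-i\theta_h}(\sin\delta_h)P_h,\qquad
P_h=\prod_{n>h}\cos\delta_n\prod_{n<h}(\cos\delta_n+i\sin\delta_n\cos\theta_n).
\]
By Cauchy-Schwarz, $\mathcal E(b,z)\ge|\E_jT(j)|^2$, where $\E_j$ denotes the mean over $\Z_r$.

Every factor of $P_h$ has absolute value at most $1$. Those with $n>h$ equal $1+O(\delta^2)$, and those with $n<h$ equal $\exp(\frac{i\delta}2\sin2\theta_n)+O(\delta^2)$. Hence
\[
|P_h-1|\le\frac\delta2\Big|\sum_{n<h}\sin2\theta_n\Big|+O(k\delta^2).
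\]
As functions of $j$, the $\sin2\theta_n$ are pairwise orthogonal, so $\E_j|P_h-1|\ll\delta\sqrt k+k\delta^2\ll\eta$. Moreover $\operatorname{Re}(ie^{-i\theta_h})=\sin\theta_h$, and $\E_j\sin^2\theta_h$ equals $1/2$ for $h\le k-2$ and $0$ for $h=k-1$. Therefore
\[
\operatorname{Re}\E_jT(j)=\frac{(k-1)\delta}4+O(k\delta^2+\eta k\delta).
\]
For $\eta$ sufficiently small this is at least $k\delta/8=\eta\sqrt k/8$. This establishes (\ref{goal2}) and the theorem.

\section{Remarks}

\begin{itemize}
\item Uchiyama's upper bound is not improved here. Theorem \ref{thm2} shows that an estimate $\Delta'(N)\ll(\log N)^{\alpha}$ requires $\alpha\ge1$, and Theorem \ref{thm1} shows that for $\Delta_0'(N)$ it requires $\alpha\ge1/2$. We do not know whether any $\alpha<2$ is admissible.

\item It is suggested in \cite{LL} that the average over moduli should make upper bounds for $\Delta'$ more accessible than those for $\Delta$. By Theorem \ref{thm3}, this is not so at the level of exponents. A bound $\Delta_0'(N)\ll(\log N)^\alpha$ would imply $\Delta(r)\ll(\log r)^{\alpha/2}(\log\log r)^{\alpha}$ for every large $r$. In the other direction, a better construction than (\ref{goal}) would immediately improve Theorem \ref{thm1}.

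\item It is essential that $\ell$ may depend on $\chi$. If it depends only on $q$, then Gauss sums reduce (\ref{MLS}) to Montgomery's additive inequality \cite{M}, and no logarithm is lost.

\item The integer $M$ in Theorem \ref{thm2} comes from the Chinese remainder theorem and may be far larger than any power of $N$. The coefficients in both theorems are specially constructed, so the results do not exclude better bounds for particular sequences, such as the primes in the Barban-Davenport-Halberstam problems of \cite{U} and \cite{LL2}. They do show that such bounds cannot come from a log-free form of (\ref{MLS}).
\end{itemize}

\begin{thebibliography}{99}

\bibitem{A} C. Aistleitner, Lower bounds for the maximum of the Riemann zeta function along vertical lines, Math. Ann. 365 (2016), 473--496.

\bibitem{D} C. Demeter, Singular integrals along $N$ directions in $\mathbb R^2$, Proc. Amer. Math. Soc. 138 (2010), 4433--4442.

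\bibitem{HS} H. Hedenmalm and E. Saksman, Carleson's convergence theorem for Dirichlet series, Pacific J. Math. 208 (2003), 85--109.

\bibitem{IK} H. Iwaniec and E. Kowalski, Analytic Number Theory, Amer. Math. Soc. Colloq. Publ. 53, 2004.

\bibitem{K} G. A. Karagulyan, On Weyl multipliers of the rearranged trigonometric system, arXiv:2004.01003.

\bibitem{LL} A. Lewko and M. Lewko, Maximal operators associated to multiplicative characters, arXiv:1111.6742.

\bibitem{LL2} A. Lewko and M. Lewko, A variational Barban-Davenport-Halberstam theorem, arXiv:1111.6190.

\bibitem{Le} M. Lewko, On Kolmogorov's rearrangement problem and Garsia's conjecture, arXiv:2609.18491.

\bibitem{M} H. L. Montgomery, Maximal variants of the large sieve, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 28 (1981), 805--812.

\bibitem{S} K. Soundararajan, Extreme values of zeta and $L$-functions, Math. Ann. 342 (2008), 467--486.

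\bibitem{U} S. Uchiyama, The maximal large sieve, Hokkaido Math. J. 1 (1972), 117--126.

\end{thebibliography}

\end{document}
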